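\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SpinC}{{\mathrm{Spin}}^c}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\half}{\tfrac12}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\NInv}{\widehat\theta}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title[The theta divisor and the phase of the theta function]
{The Theta Divisor, Turaev's Torsion, and the Phase of Riemann's Theta Function}
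\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o attached to a Heegaard splitting a count of
divisors on the Heegaard surface. For three-manifolds with $b_1>0$ they
identified it with Turaev's torsion, up to an undetermined translation
by two-torsion. We calculate this count exactly, for every closed
oriented three-manifold. When $b_1>0$, there is no translation. When
$b_1=0$, the count is the sum of the torsion, the Casson-Walker
invariant, and the winding number of Riemann's theta function along a
path of period matrices. This gives a formula for the Casson and
Seiberg-Witten invariants of homology spheres in terms of the function
theory of a Riemann surface, with no index-theoretic correction.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $Y$ be a closed, connected, oriented three-manifold, with a Heegaard
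splitting $Y=U_0\cup_\Sigma U_1$ of genus $g$. In~\cite{Theta},
Ozsv\'ath and Szab\'o extracted a function on $\SpinC(Y)$ from the
motion of the theta divisor of $\Sigma$ under a change of metric. Our
purpose is to determine this function completely. We first recall its
construction.

A metric $h$ on $\Sigma$ has an Abel-Jacobi map
$$\Theta_h\colon \Sym^{g-1}(\Sigma)\longrightarrow J,$$
whose image in the Jacobian $J$ is the theta divisor. The two
handlebodies determine $g$-dimensional tori $L_0,L_1\subset J$. If $h$
is stretched along the attaching circles of $U_i$, then the theta
divisor misses $L_i$. Choose a path $h_t$, $t\in[0,1]$, from a metric
stretched for $U_0$ to one stretched for $U_1$. After a small
perturbation, there are finitely many triples $(D,s,t)$ with
$$s\leq t,\qquad \Theta_{h_s}(D)\in L_0,\qquad \Theta_{h_t}(D)\in L_1.$$
Each carries a sign and a $\SpinC$ structure. We write
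$\theta_h(\spinc)$ for the signed number which belong to $\spinc$.

When $b_1(Y)>0$, this is a topological invariant $\theta(\spinc)$.
The main calculation of~\cite{Theta} (Theorems 1.5 and 1.6 there)
compares it with Turaev's torsion function $\tau$~\cite{Turaev}, where
for $b_1(Y)=1$ one takes the finitely supported version of $\tau$. It
states that $\theta$ is, up to sign, a translate of $\tau$ by some
two-torsion class in $H^2(Y;\Z)$. The class is not determined, because
the $\SpinC$ structures on the two sides are matched only through their
symmetry under conjugation. This is a real loss. For instance, the torus
bundle with monodromy $-1$ has four torsion $\SpinC$ structures, and
$\tau$ is supported on just one of them. The theorem does not say which
of the four supports $\theta$. Our first result removes the ambiguity.

\begin{theorem}
\label{thm:Big}
If $b_1(Y)>0$, then
$$\theta(\spinc)=\epsilon\,\tau(\spinc)\qquad\text{for every }
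\spinc\in\SpinC(Y).$$
The sign $\epsilon$ comes from orientation conventions, and depends only
on $b_1(Y)$.
\end{theorem}

When $b_1(Y)=0$, the count depends on the path. In this case the
$\SpinC$ structures correspond to the points $p\in L_0\cap L_1$. Take a
symplectic basis of $H_1(\Sigma;\Z)$ whose first half consists of
attaching circles for $U_0$, and let $\Omega_t$ be the period matrix of
$h_t$. The restriction of Riemann's theta function to
$L_0\cong\R^g/\Z^g$ is
$$\vartheta_0(x;\Omega)=\sum_{\bn\in\Z^g}
\exp\left(\pi i\,\bn^T\Omega\bn+2\pi i\,\bn^Tx\right).$$
We continue the path $\Omega_t$ by two rays, to the cusps of Siegel
space determined by $U_0$ and $U_1$. For a generic path, we then set
$$w_h(\spinc)=\frac{1}{2\pi}\int_{-\infty}^{\infty}
d\arg\vartheta_0(p;\Omega_t),$$
where $p$ corresponds to $\spinc$. Section~\ref{sec:Def} gives the
details. Let $\lambda(Y)$ be the Casson-Walker invariant, normalized as
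one half of the invariant in~\cite{Walker}, so that $\lambda=1$ for $+1$
surgery on the right-handed trefoil.

\begin{theorem}
\label{thm:Zero}
Let $Y$ be a rational homology sphere. For every Heegaard splitting,
every generic path $h_t$ as above, and every $\spinc\in\SpinC(Y)$,
$$\theta_h(\spinc)=\tau(\spinc)+\lambda(Y)+w_h(\spinc).$$
Here $\theta_h$ is counted using the complex orientation of $J$, and the
sign of $\tau$ is fixed by Equation~\eqref{eq:Turaev}.
\end{theorem}

For an integral homology sphere, $\tau$ vanishes. Moreover, the second
half of the symplectic basis can be taken to bound homologically in
$U_1$. Then $p=0$, the path $\Omega_t$ runs from $i\infty$ to $0$, and
the theorem reads as follows.

\begin{cor}
Casson's invariant of an integral homology sphere is
$$\lambda(Y)=\theta_h-\frac1{2\pi}\int_{-\infty}^{\infty}
d\arg\sum_{\bn\in\Z^g}e^{\pi i\,\bn^T\Omega_t\bn}.$$
\end{cor}

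These results should be compared with what is known for related
invariants. When $b_1(Y)>0$, Turaev's torsion calculates the
Seiberg-Witten invariant~\cite{MengTaubes}, \cite{TuraevTwo} and the
Euler characteristic of Heegaard Floer homology~\cite{HolDisk}. Those
theorems are proved for the respective theories, and do not locate the
translation in~\cite{Theta}.

When $b_1(Y)=0$, Ozsv\'ath and Szab\'o~\cite{ThetaCasson} made
$\theta_h$ into an invariant by adding three corrections, defined through
the index theory of Dirac operators on $Y$ and on the two handlebodies.
They proved that the average of this invariant is $\lambda(Y)$, and
conjectured that it is the Seiberg-Witten invariant.
Nicolaescu~\cite{Nicolaescu} expressed the Seiberg-Witten invariant in
terms of $\tau$ and $\lambda$, and observed that his argument applies to
the invariant of~\cite{ThetaCasson} as well. Rustamov~\cite{Rustamov}
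obtained the same expression for $\chi(HF^+_{\mathrm{red}})-d/2$. Thus
the function $\tau+\lambda$ is not new. The new content of
Theorem~\ref{thm:Zero} is that the difference between this function and
the raw count is exactly the phase of the theta function. Neither index
theory nor the results just quoted enter into the proof. The closest
precedent we know for such a formula is the relation between theta
multipliers, Rochlin invariants and the holonomy of determinant lines
found by Lee, Miller and Weintraub~\cite{LMW}. That relation concerns
roots of unity, whereas $w_h$ is a real number.

Several ideas in the proofs are borrowed. From~\cite{Theta} we take the
idea of moving $L_0$ and $L_1$ in one direction each, so that the count
becomes an intersection number of tori in the symmetric product. The
limit in Section~\ref{sec:Degenerate} is a version of the tropical
Abel-Jacobi map~\cite{MZ}. Reaching $\lambda$ through a surgery formula
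is the strategy of~\cite{ThetaCasson}, and treating the trivial
character separately from the others follows~\cite{Nicolaescu}.

The paper has two parts. Sections~\ref{sec:Def} and~\ref{sec:Degenerate}
concern Riemann surfaces. In them we express $\theta_h$ as a degree,
define $w_h$, and find the limit of the Abel-Jacobi map together with
its lift to the universal cover of $J$. It is this lift which remembers
two-torsion. The remaining sections contain the calculations.
Section~\ref{sec:Torsion} matches the lift with Turaev's Euler
structures, and Section~\ref{sec:CalcBig} deduces
Theorem~\ref{thm:Big}. In Section~\ref{sec:CalcZero} we prove
Theorem~\ref{thm:Zero} up to a constant independent of $\spinc$, and in
Section~\ref{sec:Surgery} we show that the constant is zero.

\section{Defining the invariants}
\label{sec:Def}

This section sets up the two quantities $\theta_h$ and $w_h$, and shows
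that their difference does not depend on the path.

Orient $\Sigma$ as the boundary of $U_0$. Let $\alpha_1,\dots,\alpha_g$
and $\beta_1,\dots,\beta_g$ be oriented, mutually transverse, complete
sets of attaching circles for $U_0$ and $U_1$, and let
$M=(\alpha_k\cdot\beta_l)$ be their intersection matrix. Put
$$V=H_1(\Sigma;\R),\quad \Lambda=H_1(\Sigma;\Z),\quad J=V/\Lambda,\quad
X=\Sym^{g-1}(\Sigma).$$
Define $a,b\colon V\to\R^g$ by $a_k(v)=\alpha_k\cdot v$ and
$b_l(v)=\beta_l\cdot v$. Their kernels $A$ and $B$ are spanned by the
$\alpha_k$ and the $\beta_l$ respectively, and project to the tori $L_0$
and $L_1$.

Fix a spin structure $\sigma$ on $Y$. For each metric $h$ on $\Sigma$, it
gives a square root $N$ of the canonical bundle. We let
$\Theta_h(D)\in J$ be the Abel-Jacobi image of
$\mathcal O(D)\otimes N^{-1}$. Let $q\colon\Lambda\to\Z/2$ be the
quadratic form of $\sigma$~\cite{Johnson}. It vanishes on a simple closed
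curve exactly when $\sigma$ restricts to the bounding spin structure
there. In particular, it vanishes on the attaching circles.

\subsection{Theta functions}

Complete the $\alpha_k$ to a symplectic basis $\alpha_k,\alpha'_k$ with
$q(\alpha_k')=0$. This is possible since adding $\alpha_k$ to
$\alpha'_k$ changes $q$. We call such a basis \emph{adapted}. A point
$\Omega$ of Siegel space is a complex structure on $V$, with a period
matrix $\Omega^\alpha$ in this basis. For
$v=\sum x_k\alpha_k+y_k\alpha'_k$, set
$$\vartheta^\alpha(v;\Omega)=\sum_{\bn\in\Z^g}
\exp\left(\pi i(\bn+y)^T\Omega^\alpha(\bn+y)
+2\pi i(\bn+\half y)^Tx\right).$$
This is Riemann's theta function at $x+\Omega^\alpha y$, multiplied by a
nowhere vanishing factor. Define $\vartheta^\beta$ in the same way, from
an adapted basis beginning with the $\beta_l$. We use two classical
facts (see~\cite[Chapter II]{Mumford}, and~\cite{Johnson} for the
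identification of Riemann's characteristic).

\begin{enumerate}
\item[(R1)] If $\Omega$ comes from a metric $h$, then the zero set of
$\vartheta^\alpha$ is the preimage of $\Theta_h(X)$. If $\Theta_h$ is an
immersion at $D$, then $D$ is the only preimage of $\Theta_h(D)$, and
$d\vartheta^\alpha$ is non-zero and complex linear there.
\item[(R2)] We have $\vartheta^\alpha=c\,\vartheta^\beta$, where
$c=c(\Omega)$ is independent of $v$. Up to a constant fourth root of
unity, $c^2=\det\big(\int_{\alpha_l}\omega_k\big)$, where the $\omega_k$
are the holomorphic differentials normalized on the $\beta$-circles.
\end{enumerate}

If $y=a(v)$ is integral, then $v$ projects to a point $p\in L_0$, and
\begin{equation}
\label{eq:Restrict}
\vartheta^\alpha(v;\Omega)=e^{-\pi i\,x^Ty}\,\vartheta_0(p;\Omega),
\end{equation}
with $\vartheta_0$ as in the introduction. The function $\vartheta_0$ on
$L_0$ depends neither on the adapted basis nor on $\sigma$. Indeed, a
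change of basis of $A\cap\Lambda$ reindexes the sum. A change of the
$\alpha'_k$ adds an integral symmetric matrix $S$ to $\Omega^\alpha$, and
the resulting sign $(-1)^{\sum S_{kk}n_k}$ cancels the effect of moving
the origin of $L_0$. We define $\vartheta_1$ on $L_1$ similarly.

\begin{defn}
Fix $T_g$ with $\sum_{\bn\neq0}e^{-\pi T_g|\bn|^2}<1$. A metric is
\emph{$U_i$-stretched} if some complete set of attaching circles for
$U_i$ consists of the cores of disjoint annuli, each conformal to
$(\R/\Z)\times[0,T_g]$. A path $h_t$ is \emph{stretched} if $h_0$ is
$U_0$-stretched and $h_1$ is $U_1$-stretched.
\end{defn}

\begin{lemma}
\label{lemma:Stretched}
The $U_i$-stretched metrics form a path-connected set, and each of them
satisfies $|\vartheta_i-1|<1$ on $L_i$.
\end{lemma}

\begin{proof}
Take $i=0$. The real part of the holomorphic differential with
$\alpha$-periods $\bn$ has squared $L^2$ norm
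$\bn^T(\Imag\Omega^\alpha)\bn$. By the Cauchy-Schwarz inequality, the
$k^{th}$ annulus contributes at least $T_gn_k^2$ to this. The estimate
follows.

Two metrics stretched along isotopic sets of circles can be pulled back
by isotopies, and conformally rescaled, until they agree on the annuli.
They can then be joined by a segment. Any two complete sets are related
by isotopies and handleslides. In a handleslide, the new circle can be
made disjoint from the $g$ old ones, and a metric with long annuli around
all $g+1$ circles is stretched for both sets.
\end{proof}

Lengthening the annuli keeps a metric stretched. So stretched metrics are
allowable in the sense of~\cite{Theta}, and stretched paths may be used
to calculate $\theta$.

\subsection{The count}

Consider the $2g$-dimensional Lie group and its discrete subgroup
$$G=(\R^g\times\R^g)/(a,b)(\Lambda),\qquad
H=(\Z^g\times\Z^g)/(a,b)(\Lambda).$$
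Let $\mu_k\in H_1(Y;\Z)$ be the class of any $\gamma\in\Lambda$ with
$a(\gamma)=e_k$, and $\nu_l$ the class of any $\gamma$ with
$b(\gamma)=e_l$. By the Mayer-Vietoris sequence, we can identify $H$ with
$H_1(Y;\Z)\cong H^2(Y;\Z)$ so that
$$\mu_k=(-e_k,0),\qquad \nu_l=(0,e_l).$$
These formulas also give a meaning to real multiples of $\mu_k$ and
$\nu_l$. Let $G_0$ and $G_1$ be the subgroups of $G$ on which the first,
respectively the second, $g$ coordinates are integral. We regard
$\Theta_h$ as a map to $G$ through $(a,b)$. When $b_1(Y)=0$, this
identifies $J$ with $G$, and $L_0\cap L_1$ with $H$.

Orient $G$ by the form $o\prod_k da_k\wedge db_k$, where $o=\pm1$ is
chosen as follows. The pull-back of $\prod da_k\wedge db_k$ to $V$ is
$\det M$ times the complex orientation. When $b_1(Y)=0$, we therefore
take $o=\sgn\det M$. When $b_1(Y)>0$, we take the sign which compares two
orientations of the real cellular chain complex of $Y$: the one given by
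the ordered, oriented circles, and the one given by Poincar\'e duality on
homology. The conventions of~\cite{Theta} and~\cite{Turaev} for this sign
differ by factors which depend only on $g$ and $b_1(Y)$.

Let $\triangle=\{0\leq s\leq t\leq1\}$, oriented by $ds\wedge dt$. For a
stretched path, define
$$\Psi\colon X\times\triangle\longrightarrow G,\qquad
\Psi(D,s,t)=\big(a(\widetilde\Theta_s),\,b(\widetilde\Theta_t)\big),$$
where $\widetilde\Theta_t$ is any continuous lift to $V$ of the path
$\Theta_{h_t}(D)$. The edge $s=0$ misses $G_0$, the edge $t=1$ misses
$G_1$, and on the edge $s=t$ the map is $\Theta_{h_t}$. Write $\deg(z)$
for the degree of $\Psi$ at a point $z$ outside the image of the
boundary. Then
$$\theta_h(\sigma+p)=\deg(p+\eta)\qquad (p\in H),$$
for small generic $\eta\in G$. This is the definition
in~\cite[Section 2]{Theta}, rewritten in homology: a solution with
$\widetilde\Theta_s\in A+\gamma_0$ and $\widetilde\Theta_t\in B+\gamma_1$,
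where $\gamma_i\in\Lambda$, belongs to $\sigma+[\gamma_1-\gamma_0]$. The
opposite sign convention would conjugate all $\SpinC$ structures. This
does not affect our theorems, as $\tau$ is conjugation invariant.

All degrees are topological degrees. Where we appeal to transversality,
note that our maps are smooth on each stratum of $X$. The divisors with a
multiple point have codimension two, so generic solution spaces of
dimension at most one avoid them.

Let $Q$ be a compact oriented surface. Given maps $z\colon Q\to G$ and
$K\colon X\times Q\to G$ which have no coincidences over $\partial Q$,
let $I(K,z)$ be the degree of $z-K$ at $0$. If $K$ is independent of the
point of $Q$, this is the intersection number $K\cdot z$. Now let
$\Psi_u$ and $z_u$, $u\in[0,1]$, be families of maps and points. The map
$z_u-\Psi_u$ has degree zero on the boundary of
$[0,1]\times X\times\triangle$, so
\begin{equation}
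\label{eq:Change}
\deg_{\Psi_1}(z_1)-\deg_{\Psi_0}(z_0)=I(\Psi,z),
\qquad Q=[0,1]\times\partial\triangle .
\end{equation}
In $\partial\triangle$, the edge $s=t$ is oriented by increasing $t$, and
the edge $s=0$ by decreasing $t$.

\begin{lemma}
\label{lemma:Argument}
Suppose $b_1(Y)=0$. Let $K$ be the Abel-Jacobi map for a family of
metrics parametrized by $Q$, and let $z\colon Q\to V$. Then $I(K,z)$ is
the winding number of $f=\vartheta^\alpha(z;\Omega)$ around $\partial Q$.
\end{lemma}

\begin{proof}
Translate $z$ slightly so that all solutions of $K=z$ are transverse. By
(R1), they correspond bijectively to the zeros of $f$. At a solution,
$d\vartheta^\alpha$ is an orientation-preserving isomorphism from the
normal plane of the theta divisor to $\C$, and
$df=d\vartheta^\alpha\circ(dz-d_QK)$. So the signs agree.
\end{proof}

\subsection{The correction term}

Suppose $b_1(Y)=0$. A stretched path is \emph{generic} if
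$\vartheta_0(p;\Omega_t)\neq0$ for all $p\in H$ and $t\in[0,1]$. Each
$\vartheta_0(p;\cdot)$ is a non-zero holomorphic function on
Teichm\"uller space, so a small perturbation makes any stretched path
generic. For a generic path, $\theta_h(\sigma+p)=\deg(p)$.

Extend $\Omega_t$ to all real $t$ by
$$\Omega^\alpha_t=\Omega^\alpha_0+i|t|\,\mathrm{Id}\quad(t\leq0),\qquad
\Omega^\beta_t=\Omega^\beta_1+i(t-1)\,\mathrm{Id}\quad(t\geq1),$$
and define $w_h(\sigma+p)$ by the integral in the introduction. On the
first ray, $\vartheta_0$ stays within distance less than one of $1$ and
tends to $1$. On the second, the same holds for $\vartheta_1$. By (R2),
$c^2$ is a constant times $\det(C\Omega^\beta+C')$, where $C=-M$ is
invertible and $C'$ is an integral matrix. Hence $\arg c$ converges along
the second ray. If $\zeta_h$ denotes its total change there, then
\begin{equation}
\label{eq:W}
2\pi w_h(\sigma+p)=\int_0^1 d\arg\vartheta_0(p;\Omega_t)
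+\Arg\vartheta_0(p;\Omega_0)-\Arg\vartheta_1(p;\Omega_1)+\zeta_h,
\end{equation}
where $\Arg$ is the principal value. Note that $\zeta_h$ is independent
of $p$. Fix a branch of $\arg c$ on Siegel space. Its limit along
$\Omega^\beta+itP$ depends continuously on $\Omega$ and on the positive
definite matrix $P$, and lies in a fixed discrete set. It is therefore a
constant, and $\zeta_h$ is this constant minus $\arg c(\Omega_1)$. In
particular, $w_h$ does not depend on the bases.

\begin{prop}
\label{prop:Indep}
The function $\NInv=\theta_h-w_h$ is independent of the generic stretched
path.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:Stretched} and the convexity of the space of metrics,
two such paths are joined by a family $h_{u,t}$ of stretched paths. Apply
Equation~\eqref{eq:Change} with $z_u=p$. Only the edge $s=t$ contributes.
By Lemma~\ref{lemma:Argument}, $\theta_h$ changes by the winding number
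of $\vartheta_0(p;\Omega_{u,t})$ around the $(u,t)$ square. Along $t=0$,
the argument changes as $\Arg\vartheta_0$ does. Along $t=1$, it changes
as $\Arg\vartheta_1-\zeta_h$ does. By Equation~\eqref{eq:W}, the winding
number is the change in $w_h$.
\end{proof}

\section{Degenerating metrics}
\label{sec:Degenerate}

We now calculate the second differences of the function $\deg$ in terms
of the Heegaard diagram. The main step is to find the limit of the lifted
Abel-Jacobi map.

Say that a section $\phi$ of $N$ \emph{has divisor $D$} if it is smooth
and non-zero away from $D$, and near a point of multiplicity $k$ is $z^k$
times a non-zero section, for some oriented local coordinate $z$. Every
$D\in X$ has such a section. Using the spin connection, set
$$\Xi_\phi=\frac1{2\pi}\Imag\frac{\nabla\phi}{\phi}.$$
This is an integrable one-form. The current $d\Xi_\phi$ is the delta
measure of $D$ minus the Chern form of $N$. For $\gamma\in V$, let
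$\omega_\gamma$ be the harmonic form with
$\int_{\gamma'}\omega_\gamma=\gamma\cdot\gamma'$. Define
$\widetilde\Theta_h(\phi)\in V$ by
$$\gamma\cdot\widetilde\Theta_h(\phi)=
\int_\Sigma\Xi_\phi\wedge\omega_\gamma\qquad\text{for all }\gamma.$$

\begin{lemma}
The point $\widetilde\Theta_h(\phi)$ is a lift of $\Theta_h(D)$.
\end{lemma}

\begin{proof}
Let $\phi'$ be a meromorphic section of $N$, with divisor $D'$. Then
$\Xi_{\phi'}$ is a multiple of $*d\log|\phi'|$, so it pairs to zero with
harmonic forms. Also, $\Xi_\phi-\Xi_{\phi'}=\frac1{2\pi}d\arg(\phi/\phi')$.
The pairing of this form with a closed form is the integral of the latter
over the preimage of a generic ray under $\phi/\phi'$. That preimage is a
chain with boundary $D-D'$, so we recover the definition of the
Abel-Jacobi map.
\end{proof}

Along a path of metrics, we identify the bundles $N$ continuously. A
single section $\phi$ then gives a continuous lift of $\Theta_{h_t}(D)$.

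Start with a metric which is product-like near the $\alpha_k$. Let $h(T)$
be the result of inserting a flat tube of circumference $1$ and length
$T$ along each of them. Give the $k^{th}$ tube oriented coordinates
$(\xi,r)\in(\R/\Z)\times[0,1]$, with metric $d\xi^2+T^2dr^2$. We take
$\alpha_k$ to be the circle $r=\half$, oriented by $\xi$.

Let $W_k(r)$ be half the winding number of the function
$\phi^2(\partial_\xi)$ around the circle at height $r$. Since the tube is
flat, this is also the integral of $\Xi_\phi$ over the circle. Since
$\sigma$ bounds on $\alpha_k$, it lies in $\half+\Z$. It drops by one
each time $r$ passes a point of $D$. Let $W_k^+$ be its value just beyond
$r=1$, and put
\begin{equation}
\label{eq:Hat}
\widehat a_k(\phi)=\int_0^1W_k(r)\,dr=W_k^++\sum_{P}r(P),
\end{equation}
where $P$ runs over the points of $D$ in the $k^{th}$ tube.

\begin{lemma}
\label{lemma:Limit}
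There is a constant $C$, independent of $D$, $\phi$ and $T\geq2$, with
$$\big|a_k(\widetilde\Theta_{h(T)}(\phi))-\widehat a_k(\phi)\big|
\leq CT^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $\omega=\omega_{\alpha_k}$. Let $\omega'$ be the form which is $dr$
on the $k^{th}$ tube and zero elsewhere. Then $\omega-\omega'=df$ for a
Lipschitz function $f$. Harmonic forms minimize the norm in their class,
so $\|\omega\|^2\leq\|\omega'\|^2=1/T$.

The complement of the tubes is connected, and its neighborhood of radius
one has a fixed metric. Interior elliptic estimates give
$|\omega|=O(T^{-1/2})$ on this complement. After adding a constant, we
therefore have $|f|=O(T^{-1/2})$ there. Since $f$ is harmonic inside each
tube, the same bound holds on all of $\Sigma$. Now
$$\int\Xi_\phi\wedge\omega=\int\Xi_\phi\wedge\omega'+\int f\,d\Xi_\phi .$$
The first term on the right is $\widehat a_k(\phi)$. The total variation
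of $d\Xi_\phi$ is bounded independently of $D$ and $T$, because the tubes
are flat.
\end{proof}

For the rest of this section, let $h_0=h(T)$, and let $h_1$ be
constructed in the same way from the $\beta_l$. The latter gives
functions $\widehat b_l(\phi)$. Choose the lengths so large that the
errors in Lemma~\ref{lemma:Limit} are less than $\frac14$. Define maps
from $X$ to $G$ by
$$F(D)=\Psi(D,0,1),\qquad
\widehat F(D)=\big(\widehat a(\phi),\widehat b(\phi)\big).$$
A different choice of $\phi$ changes $(\widehat a,\widehat b)$ by an
element of $(a,b)(\Lambda)$, so $\widehat F$ is well-defined. It is
continuous by Equation~\eqref{eq:Hat}. There are $g$ tubes and only $g-1$
points, so some $\widehat a_k$ and some $\widehat b_l$ always lie in
$\half+\Z$. Hence the linear homotopy from $F$ to $\widehat F$ misses
$G_0\cup G_1$.

Fix indices $i$ and $j$. As in~\cite{Theta}, consider the tori
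$$\mathbb T_i(\alpha)=\prod_{k\neq i}\alpha_k,\qquad
\mathbb T_j(\beta)=\prod_{l\neq j}\beta_l$$
in $X$. A point $\bx$ of their intersection consists of points
$x_k\in\alpha_k\cap\beta_{\pi(k)}$ for $k\neq i$. Here $\pi$ is a
permutation, once we set $\pi(i)=j$. Let $\sgn(\bx)$ be the sign of $\pi$
times the product of the intersection signs at the $x_k$. Thus
$\sum_\bx\sgn(\bx)$ is the $(i,j)$ cofactor of $M$. By
Equation~\eqref{eq:Hat}, the coordinates $\widehat a_i$ and
$\widehat b_j$ of $\widehat F(\bx)$ lie in $\half+\Z$, and the others are
integers. So we obtain an element
$$p(\bx)=\widehat F(\bx)-\half\mu_i-\half\nu_j\in H.$$
For $p\in H$, consider the parametrized square
$$S_p(r,r')=p+r\mu_i+r'\nu_j,\qquad 0\leq r,r'\leq1.$$
Its sides $r=0,1$ lie in $G_0$, and its sides $r'=0,1$ lie in $G_1$.

\begin{lemma}
\label{lemma:Corner}
We have $F\cdot S_p=-o\sum_{p(\bx)=p}\sgn(\bx)$.
\end{lemma}

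\begin{proof}
We may replace $F$ by $\widehat F$. If $\widehat F(D)\in S_p$, then
$\widehat a_k$ is an integer for each $k\neq i$. Each of the
corresponding $g-1$ tubes must then contain a point of $D$ in its
interior. It contains exactly one, and this point has $r=\half$. So
$D\in\mathbb T_i(\alpha)$, and likewise $D\in\mathbb T_j(\beta)$. Such a
point $\bx$ maps to the center of $S_{p(\bx)}$.

To find its sign, write the orientation form of $G$ as
$o\,\sgn(\pi)\prod_k da_k\wedge db_{\pi(k)}$. For $k\neq i$, the $k^{th}$
factor evaluated on $T_{x_k}\Sigma$ has the sign of the intersection at
$x_k$. The remaining factor has the value $-1$ on $(\mu_i,\nu_j)$.
\end{proof}

For a function $f$ on $G$ or on $\SpinC(Y)$, write
$$\nabla_{ij}f(z)=f(z+\mu_i+\nu_j)-f(z+\mu_i)-f(z+\nu_j)+f(z).$$
For a path $\rho(r)$ in $G$, write $I(\rho)$ for the number
$I(\Theta_{h_t},\rho)$ over the $(r,t)$ square.

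\begin{prop}
\label{prop:Second}
Let $\eta$ be small and generic. Put $S=S_p+\eta$, and let $\rho_0$ and
$\rho_1$ be its sides $r'=0$ and $r'=1$. Then
$$\nabla_{ij}\deg(p+\eta)=o\sum_{p(\bx)=p}\sgn(\bx)
+\Theta_{h_0}\cdot S+I(\rho_1)-I(\rho_0).$$
\end{prop}

\begin{proof}
The left side is the change of $\deg$ along $\rho_1$ minus its change
along $\rho_0$. We calculate these by Equation~\eqref{eq:Change}. The
edge $t=1$ misses both paths. The edge $s=t$ contributes
$I(\rho_1)-I(\rho_0)$. The edge $s=0$ is a homotopy $K_t=\Psi(\cdot,0,t)$
from $\Theta_{h_0}$ to $F$, and contributes $I(K,\rho_0)-I(K,\rho_1)$.

The homotopy $K_t$ misses the sides $r=0,1$ of $S$. The map $S-K$ has
degree zero on the boundary of the product of $X$ with the $(r,r',t)$
cube. Hence
$$F\cdot S-\Theta_{h_0}\cdot S-I(K,\rho_1)+I(K,\rho_0)=0.$$
Substitute this and apply Lemma~\ref{lemma:Corner}.
\end{proof}

\section{Turaev's torsion}
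\label{sec:Torsion}

The sum in Proposition~\ref{prop:Second} also occurs in Turaev's formula
for the torsion, with its terms labelled by Euler structures. The aim
here is to show that the two labellings are the same.

We recall what we need from~\cite{Turaev}. For the translation into Morse
theory, see~\cite{HutchLee} and~\cite[Section 2]{Massuyeau}. Take a Morse
function $f$ which induces the Heegaard diagram, with its minimum in
$U_0$ and with gradient in standard form near the critical points. An
\emph{Euler chain} is a one-chain $c$ with
$\partial c=\sum(-1)^{\mathrm{ind}\,P}P$, summed over the critical
points. Its homology class determines a $\SpinC$ structure $\spinc(c)$.
If $c$ consists of disjoint arcs, then $\spinc(c)$ is represented by a
nowhere vanishing vector field which agrees with $\nabla f$ outside
disjoint balls around the arcs.

An Euler chain also prescribes lifts of the cells to the maximal Abelian
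cover. It therefore gives a torsion $\mathbf t(c)$ in the ring of
fractions of $\Z[H]$, and $\mathbf t(c+p)=p\,\mathbf t(c)$. If
$b_1(Y)>1$, then $\mathbf t(c)\in\Z[H]$. If $b_1(Y)=0$, then
$\mathbf t(c)\in\Q[H]$, and its coefficients add up to zero. In these two
cases, $\tau(\spinc(c))$ is the coefficient of the neutral element in
$\mathbf t(c)$.

If $b_1(Y)=1$, one first expands $\mathbf t(c)$ as a Laurent series. For
a generator $\kappa$ of $\mathrm{Hom}(H,\Z)$, let $\tau^\kappa$ be the
resulting function, for the expansion in which $\tau^\kappa(\sigma+p)=0$
when $\kappa(p)$ is large. The finitely supported function $\tau$, called
$T'$ in~\cite{Theta}, is defined by
$$\tau(\sigma+p)=\tau^\kappa(\sigma+p)\qquad\text{when }\kappa(p)\geq0.$$
The two choices of $\kappa$ agree when $\kappa(p)=0$. If $b_1(Y)\neq1$,
we let $\tau^\kappa$ mean $\tau$.

Each $\bx\in\mathbb T_i(\alpha)\cap\mathbb T_j(\beta)$ gives an Euler
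chain $c(\bx)$, made of the following arcs:
\begin{itemize}
\item the flow lines through the points $x_k$, oriented upwards;
\item the flow line from the $i^{th}$ index one point down to the minimum
which leaves on the side $r<\half$ of $\alpha_i$;
\item the flow line from the maximum down to the $j^{th}$ index two point
which arrives from the side $r>\half$ of $\beta_j$.
\end{itemize}
Lift the cells so that each of these arcs joins chosen lifts. The
boundary of the $i^{th}$ one-cell is then $\mu_i-1$ times the zero-cell.
The $j^{th}$ two-cell appears in the boundary of the three-cell with
coefficient $\nu_j-1$, up to a universal sign. Finally, $\bx$ contributes
$\sgn(\bx)$ times the neutral element to the $(i,j)$ cofactor of the
middle boundary map.

Turaev's formula~\cite[(4.1.a)]{Turaev} says that
$(\mu_i-1)(\nu_j-1)\mathbf t$ is this cofactor, times the sign of the
real torsion. Taking coefficients of the neutral element, we get
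\begin{equation}
\label{eq:Turaev}
\nabla_{ij}\tau^\kappa(\spinc)=o\sum_{\spinc(c(\bx))=\spinc}\sgn(\bx).
\end{equation}
When $b_1(Y)>0$, this holds provided that $\kappa(\mu_i)$ and
$\kappa(\nu_j)$ are non-zero. When $b_1(Y)=0$, it means that the two
sides have the same Fourier coefficient at each character $\chi$ of $H$
with $\chi(\mu_i)\neq1$ and $\chi(\nu_j)\neq1$.

Depending on conventions, Equation~\eqref{eq:Turaev} carries an overall
sign determined by $g$ and $b_1(Y)$. When $b_1(Y)=0$, this sign is
independent of $g$, since the right side is unchanged by stabilization.
We normalize $\tau$ so that the equation holds as written.

\begin{prop}
\label{prop:Label}
For every $\bx$, we have $\spinc(c(\bx))=\sigma+p(\bx)$.
\end{prop}

\begin{proof}
Write $c=c(\bx)$. Clifford multiplication by a unit vector field $v$
splits the spinor bundle of $\sigma$ as $N_v\oplus N_v^{-1}$, where
$N_v^2$ is dual to the oriented plane field $v^\perp$. The $\SpinC$
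structure of $v$ has spinor bundle $\C\oplus v^\perp$, so it is
$\sigma-c_1(N_v)$.

Apply this to the direction of $\nabla f$. We get a line bundle on the
complement of the critical points which extends $N$. Its degree on a
small sphere about $P$ is $-(-1)^{\mathrm{ind}\,P}$. Choose a section
$\phi$ over $\Sigma$ with divisor $\bx$, and extend it generically. Its
zero set $Z$, completed at the critical points, is then an Euler chain.
Now modify $\nabla f$ and the section inside the balls around $c$. The
new zero set is a cycle which agrees with $Z-c$ outside these balls.
Hence
$$\spinc(c)=\sigma+[c-Z].$$

Both $c$ and $Z$ cross $\Sigma$ positively, exactly at the points of
$\bx$. So $c-Z$ is the sum of a cycle in $U_0$ and a cycle in $U_1$. We
find their classes by intersecting with disks. Let $E_k\subset U_0$ be a
copy of the ascending disk of the $k^{th}$ index one point, pushed
slightly to the side $r>\half$. Let $E'_l\subset U_1$ be the analogous
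copy of the descending disk of the $l^{th}$ index two point. Co-orient
both by increasing $r$. Then $\partial E_k$ is parallel to $\alpha_k$,
$\partial E'_l$ is parallel to $-\beta_l$, and
$$[c-Z]=\sum_k\big((c-Z)\cdot E_k\big)\mu_k
+\sum_l\big((c-Z)\cdot E'_l\big)\nu_l .$$

The gradient is negatively transverse to $E_k$. So along $E_k$ the plane
field $\nabla f^\perp$ is $TE_k$ with the opposite orientation, and $N^2$
has Euler number $+1$ relative to the tangent framing of the boundary.
The section $\phi^2$ winds $2W_k^+$ times relative to that framing. Thus
$$Z\cdot E_k=W_k^++\half.$$
The gradient is positively transverse to $E'_l$, so there the relative
Euler number is $-1$. The boundary is also traversed backwards. Writing
$W_l'^+$ for the winding numbers of the $\beta$-tubes, we get
$$Z\cdot E'_l=-W_l'^+-\half.$$
By the choice of arcs, $c\cdot E_k=0$ and $c\cdot E'_l=-\delta_{lj}$.
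Comparing with Equation~\eqref{eq:Hat}, we find
$$(c-Z)\cdot E_k=-\widehat a_k-\half\delta_{ki},\qquad
(c-Z)\cdot E'_l=\widehat b_l-\half\delta_{lj}.$$
Therefore $[c-Z]=(\widehat a+\half e_i,\ \widehat b-\half e_j)=p(\bx)$.
\end{proof}

\section{Calculations when $b_1(Y)>0$}
\label{sec:CalcBig}

In this case the group $G$ is non-compact, and the squares can be kept
away from the image of $J$.

\begin{proof}[Proof of Theorem~\ref{thm:Big}]
Let $\kappa\colon H\to\Z$ be a surjection. It extends to a homomorphism
$G\to\R$ which vanishes on the image of $J$. The $\mu_k$ generate $H$,
and so do the $\nu_l$. After reorienting circles, we can therefore choose
$i$ and $j$ with $\kappa(\mu_i)>0$ and $\kappa(\nu_j)>0$. Calculate
$\theta$ using the metrics of Section~\ref{sec:Degenerate} and a
perturbation with $\kappa(\eta)>0$.

If $\kappa(p)\geq0$, then $\kappa$ is positive on the whole square
$S_p+\eta$. So the last three terms in Proposition~\ref{prop:Second}
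vanish. By Proposition~\ref{prop:Label} and Equation~\eqref{eq:Turaev},
$$\nabla_{ij}(\theta-\tau^\kappa)(\sigma+p)=0\qquad
\text{whenever }\kappa(p)\geq0 .$$
This expresses the value of $\theta-\tau^\kappa$ at $\sigma+p$ through
its values at points where $\kappa$ is larger. Both functions vanish when
$\kappa(p)$ is large. By downward induction on $\kappa(p)$, we get
$\theta=\tau^\kappa=\tau$ on the half-space $\kappa\geq0$. Applying the
same argument to $-\kappa$ gives $\theta=\tau$ everywhere.

Here the same sign $o$ was used to orient $G$ and to normalize $\tau$.
With the conventions of~\cite{Theta} and~\cite{Turaev}, we obtain
$\theta=\epsilon\tau$, where $\epsilon$ depends only on $g$ and $b_1(Y)$.
Both invariants are independent of the splitting, and any two manifolds
have splittings of a common genus. So $\epsilon$ can be taken to depend
only on $b_1(Y)$.
\end{proof}

\section{Calculations when $b_1(Y)=0$}
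\label{sec:CalcZero}

For a rational homology sphere, the last three terms in
Proposition~\ref{prop:Second} no longer vanish. We show that they add up
to the second difference of $w_h$, plus a constant.

\begin{prop}
\label{prop:Constant}
If $b_1(Y)=0$, then $\NInv-\tau$ is a constant function on $\SpinC(Y)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Indep}, we may use a generic path with the
endpoints of Section~\ref{sec:Degenerate}. Lift $S$ to a parallelogram in
$V$. Its sides $\rho_0,\rho_1$ are parallel to the vector $u\in B$ with
$(a,b)(u)=(-e_i,0)$. Its other sides $\rho_0',\rho_1'$ are parallel to
the vector $u'\in A$ with $(a,b)(u')=(0,e_j)$.

Put $f_t=\vartheta^\alpha(\cdot\,;\Omega_t)$. Let $[f]_\rho$ denote the
change in $\frac1{2\pi}\arg f$ along $\rho$. Let $\overline w(v)$ denote
the change in $\frac1{2\pi}\arg f_t(v)$ for $0\leq t\leq1$.
Lemma~\ref{lemma:Argument} gives
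\begin{align*}
I(\rho_k)&=\overline w(\rho_k(1))-\overline w(\rho_k(0))
+[f_0]_{\rho_k}-[f_1]_{\rho_k},\\
\Theta_{h_0}\cdot S&=[f_0]_{\rho_0}+[f_0]_{\rho_1'}-[f_0]_{\rho_1}
-[f_0]_{\rho_0'}.
\end{align*}
So the last three terms in Proposition~\ref{prop:Second} add up to
\begin{equation}
\label{eq:Three}
\nabla_{ij}\overline w+\big([f_0]_{\rho_1'}-[f_0]_{\rho_0'}\big)
-\big([f_1]_{\rho_1}-[f_1]_{\rho_0}\big).
\end{equation}
Every term here is continuous at $\eta=0$, so we now set $\eta=0$.

The sides $\rho'_k$ project into $L_0$. As a point $v$ moves by $u'$, the
argument of the exponential factor in Equation~\eqref{eq:Restrict}
changes by $\pi\,v\cdot u'$. Hence
$$[f_0]_{\rho_1'}-[f_0]_{\rho_0'}=
\frac1{2\pi}\nabla_{ij}\Arg\vartheta_0(p;\Omega_0)+\half\,u\cdot u'.$$
The sides $\rho_k$ project into $L_1$. By (R2), the same reasoning
applies to them, and
$$[f_1]_{\rho_1}-[f_1]_{\rho_0}=
\frac1{2\pi}\nabla_{ij}\Arg\vartheta_1(p;\Omega_1)+\half\,u'\cdot u.$$
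By Equation~\eqref{eq:W}, the expression~\eqref{eq:Three} is therefore
$\nabla_{ij}w_h+u\cdot u'$. Together with Proposition~\ref{prop:Label},
this gives
$$\nabla_{ij}\NInv(\spinc)=o\sum_{\spinc(c(\bx))=\spinc}\sgn(\bx)
+u\cdot u'.$$
The last term is independent of $\spinc$.

Let $\chi$ be a non-trivial character of $H$, and choose $i$ and $j$ with
$\chi(\mu_i)\neq1$ and $\chi(\nu_j)\neq1$. The operator $\nabla_{ij}$
multiplies Fourier coefficients at $\chi$ by a non-zero number, and
constants have coefficient zero. By Equation~\eqref{eq:Turaev}, the
Fourier coefficient of $\NInv-\tau$ at $\chi$ vanishes.
\end{proof}

\section{Surgeries}
\label{sec:Surgery}

Write $\NInv(Y)=\sum_\spinc\NInv(\spinc)$. Since the values of $\tau$ add
up to zero, Proposition~\ref{prop:Constant} reduces
Theorem~\ref{thm:Zero} to the identity
\begin{equation}
\label{eq:Goal}
\NInv(Y)=|H|\,\lambda(Y).
\end{equation}
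We prove this by showing that both sides obey the same surgery formula.

We use the leading terms of the standard expansions of the period
matrix~\cite[Chapter III]{Fay}, \cite{HuNorton}. Both of the following
hold uniformly in compact families, as $T\to\infty$.
\begin{enumerate}
\item[(P1)] The period matrix of a connected sum with neck length $T$
tends to the block sum of the period matrices of the summands.
\item[(P2)] Attach to a surface with period matrix $\Omega'$ several
handles, each a tube of circumference $1$ and length $T$. If their cores
are put first in the symplectic basis, then the new period matrix is
$$\begin{pmatrix} iT\,\mathrm{Id}+O(1)&O(1)\\ O(1)&\Omega'+o(1)
\end{pmatrix}.$$
\end{enumerate}
We also use that in genus one, $\vartheta_0(x;iy)>0$ for all real $x$ and
$y>0$. This follows from Poisson summation.

\begin{lemma}
\label{lemma:Invariance}
The number $\NInv(Y)$ is independent of the Heegaard splitting, and
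$\NInv(-Y)=-\NInv(Y)$.
\end{lemma}

\begin{proof}
By the Reidemeister-Singer theorem, it suffices to consider a
stabilization. Choose a generic path with very long annuli at its ends.
Form the connected sum of each $h_t$ with a square torus, at a point
outside those annuli, with neck length $T$. For large $T$, the fiber of
the new map $\Psi$ is identified with the fiber of the product of the old
map and the Abel-Jacobi map of the torus. This is the proof
of~\cite[Proposition 4.5]{Theta}; its validity for $b_1=0$ is recorded
in~\cite[Proposition 2.10]{ThetaCasson}. The Abel-Jacobi map of the torus
is biholomorphic, so the signed count is unchanged.

To obtain a stretched path, prolong each end by deforming the square
torus through rectangular ones. By (P1), the new theta function tends to
the product of the old one and a genus one factor. That factor is
positive on the relevant circle of the Jacobian of the torus. So for
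large $T$, the theta divisor misses $L_0$ along the first prolongation
and $L_1$ along the second, and no solutions are added.

For the same reason, the first three terms of Equation~\eqref{eq:W} tend
to their old values. So does the last, since the genus one factor of
$c^2$ has constant argument along the final ray. By
Proposition~\ref{prop:Indep}, the new value of $\NInv$ is independent of
$T$. It is therefore equal to the old one.

Reversing the orientation of $Y$ reverses that of $\Sigma$. The map
$\Theta_h$ is unchanged, while the orientations of $X$ and $J$ change by
$(-1)^{g-1}$ and $(-1)^g$. The function $\vartheta_0$ is replaced by its
complex conjugate. So both $\theta_h$ and $w_h$ change sign.
\end{proof}

Next we treat the unknot. Its exterior is a solid torus $U_0$ whose
attaching circle is the longitude $\ell$. If $m$ is the meridian, then
$\ell\cdot m=1$ on $\partial U_0$. Take $\ell,m$ as the adapted basis,
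and write points of $L_0$ as $x\ell$. For $n>0$, the filling with
$\beta=nm+\ell$ is $n$-surgery on the unknot. Its $\SpinC$ structures are
the points of
$$P_n=\left(\half+\tfrac1n\Z\right)/\Z.$$
In genus one, $\theta_h=0$, and $\vartheta_0$ has no zeros for real $x$.

\begin{lemma}
\label{lemma:Lens}
For $\beta=m$, we have $w_h=0$. For $\beta=nm+\ell$ and $x\in P_n$ with
$|x|\leq\half$, we have $w_h(x)=\half nx^2-\frac18$. Consequently
$$\sum_{x\in P_n}w_h(x)=\frac{(n-1)(n-2)}{24}.$$
\end{lemma}

\begin{proof}
For $\beta=m$, take $\Omega_t$ along the imaginary axis, where
$\vartheta_0$ is positive. For $\beta=nm+\ell$, the period runs from
$i\infty$ to the cusp $-1/n$. With $\Omega^*=-1/\Omega$,
$$\vartheta_0(x;\Omega)=(\Omega/i)^{-1/2}
\sum_{k\in\Z}e^{\pi i\Omega^*(k+x)^2}.$$
The argument of the first factor changes by $-\pi/4$. Let $\Omega^*$ go
up the imaginary axis to a great height, across to the line
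$\operatorname{Re}\Omega^*=n$, and down that line. The sum is positive on
the first leg. On the last leg it is a positive multiple of
$e^{\pi inx^2}$, because $2nx\equiv n\pmod 2$. On the middle leg, the
terms with $|k+x|=|x|$ dominate. So its argument changes by exactly
$\pi nx^2$. Finally, put $x=\half-k/n$ for $0\leq k<n$, and use
$\sum(n-2k)^2=(n^3+2n)/3$.
\end{proof}

\begin{prop}
\label{prop:Surgery}
Let $K$ be a null-homologous knot in a rational homology sphere $Y$, and
let $Y_n$ be the result of $n$-surgery on it. Let $\sum d_jt^j$ be the
symmetrized Alexander polynomial of $Y_0$, with $\sum d_j=|H|$. Then, for
$n>0$,
$$\NInv(Y_n)=n\,\NInv(Y)+\sum_{j\geq1}j^2d_j
-|H|\,\frac{(n-1)(n-2)}{24}.$$
\end{prop}

\begin{proof}
Choose a splitting in which $K$ is the core of a handle of $U_1$. Then
$\beta_g$ is the meridian $m$. There is a once-punctured torus in
$\Sigma$, disjoint from $\beta_1,\dots,\beta_{g-1}$, which contains $m$,
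the Seifert longitude $\ell$, and the curve $\gamma_n=nm+\ell$. As above,
$\ell\cdot m=1$. Replacing $\beta_g$ by $\gamma=m$, $\ell$ or $\gamma_n$
gives a splitting of $Y$, $Y_0$ or $Y_n$. Let $M(\gamma)$ be its
intersection matrix.

Since $K$ is null-homologous, there is a class
$\widetilde\ell\in A\cap\Lambda$ which differs from $\ell$ by an integral
combination of $\beta_1,\dots,\beta_{g-1}$. It follows that $q(\ell)=0$,
that $q(\gamma_n)\equiv n$, and that $\det M(\gamma_n)=n\det M(m)$. We
use $o=\sgn\det M(m)$ for all three manifolds.

Let $V'\subset V$ be the subspace on which $b_1,\dots,b_{g-1}$ vanish,
and let $L'$ be its image in $J$. Let $\pr$ be the projection of $V'$
onto the span of $\ell$ and $m$, along the $\beta_l$ with $l<g$. The
torus $L_1$ for the slope $\gamma$ is cut out of $L'$ by the equation
$f_\gamma=0$, where
$$f_\gamma(v)=\gamma\cdot v-\half q(\gamma)\in\R/\Z,\qquad
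f_{\gamma_n}=nf_m+f_\ell-\tfrac n2 .$$
The group $L_0\cap L'$ consists of $|H|$ circles parallel to
$\widetilde\ell$. On each of them $f_\ell=0$, and $x=-f_m$ is a
coordinate. Each circle contains one $\SpinC$ structure of $Y$, at $x=0$,
and $n$ structures of $Y_n$, at the points of $P_n$.

\smallskip
\noindent\emph{Step 1: the end of the path.}
The surface $\Sigma$ is obtained from a torus $\Sigma'$ by attaching
handles with cores $\beta_1,\dots,\beta_{g-1}$. Make these handles tubes
of length $T$. Let $h_*$ be the resulting metric when $\Sigma'$ is square
in the basis $\ell,m$. For each $\gamma$, fix a path of conformal
structures on $\Sigma'$, from the square one to one in which $\gamma$ has
a long annulus missing the handles. This gives a path from $h_*$ to a
stretched metric for the slope $\gamma$. We call it, together with the
final ray in Siegel space, the \emph{tail} for $\gamma$.

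For each $\gamma$, use a spin structure which extends over the filling,
and an adapted basis beginning with $\beta_1,\dots,\beta_{g-1},\gamma$.
On $V'$, the terms of $\vartheta^\beta$ with $n_1=\dots=n_{g-1}=0$ form a
genus one theta function. By (P2), the remaining terms are negligible.
Thus, uniformly along the tail as $T\to\infty$,
\begin{equation}
\label{eq:GenusOne}
\vartheta^\beta(v)=\vartheta^\gamma_{\Sigma'}(\pr v)+o(1)
\qquad(v\in V').
\end{equation}
In particular, for large $T$ the theta divisor meets $L'$ only near
$f_m=f_\ell=\half$. So it misses $L_1$ along the tail.

Now let $\gamma$ be $m$ or $\gamma_n$. We evaluate the determinant in
(R2) using a basis of $A$ whose last vector is $\widetilde\ell$. Let
$y\geq0$ be the parameter on the final ray, with $y=0$ before it. By
(P2), the upper left $(g-1)\times(g-1)$ block is $i(T+y)C+O(1)$. The
constant matrix $C$ is invertible, since $A\cap V'=\R\widetilde\ell$. The
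rest of the last row is $O(1)$, and the rest of the last column is
$O(1+y)$. The corner entry is $\int_\ell\omega'+o(1)$, where $\omega'$ is
the differential of $\Sigma'$ normalized on $\gamma$. Its size is
comparable to $1+y$, since $\ell\cdot\gamma\neq0$. Therefore
$$c^2=\mathrm{const}\cdot(T+y)^{g-1}
\Big(\int_\ell\omega'\Big)\,(1+o(1)).$$
Up to a constant, $\int_\ell\omega'$ is the factor $c^2$ for $\Sigma'$.
Combining this with Equation~\eqref{eq:GenusOne}, we draw two
conclusions.
\begin{enumerate}
\item[(a)] At a $\SpinC$ structure with coordinate $x$, the winding of
$\vartheta_0$ along the tail is the genus one winding from the square
torus to the cusp, up to $o(1)$. The genus one function is positive on
the imaginary axis, so this is the number $w_h(x)$ of
Lemma~\ref{lemma:Lens}, up to $o(1)$.
\item[(b)] At $h_*$, the argument of $\vartheta_0$ is constant on each
circle, up to $o(1)$. To see this, lift the circle to a line
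$v_0+x\widetilde\ell$ in $V'$ with $\pr v_0=0$. The exponential factor in
Equation~\eqref{eq:Restrict} is constant on this line, since
$v_0\cdot\widetilde\ell=0$. The genus one function has constant argument
there, again by positivity.
\end{enumerate}

\smallskip
\noindent\emph{Step 2: the windings.}
Choose a path $h_t$ from a $U_0$-stretched metric to $h_*$, along which
$\vartheta_0$ does not vanish at the points $x\in P_n\cup\{0\}$ of any
circle. Followed by the appropriate tail, it serves for all three
fillings. On each circle, choose a continuous branch $\arg_*$ of the
argument of $\vartheta_0$ at $h_*$, as (b) allows. Define integers
$$k(x)=\frac1{2\pi}\left(\Arg\vartheta_0(x;\Omega_0)
+\int_0^1d\arg\vartheta_0(x;\Omega_t)-\arg_*(x)\right).$$
For a $\SpinC$ structure of $Y$ or $Y_n$, the full winding is the sum of
$k(x)$, a constant depending on the circle, and the genus one winding, up
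to $o(1)$. Put
$$R=\sum_{\text{circles}}\Big(\sum_{x\in P_n}k(x)-n\,k(0)\Big).$$
The constants cancel in this combination. So Lemma~\ref{lemma:Lens} gives
\begin{equation}
\label{eq:Windings}
\sum_{\SpinC(Y_n)}w_h-n\sum_{\SpinC(Y)}w_h
=R+|H|\,\frac{(n-1)(n-2)}{24}+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 3: the counts.}
Let $\#_\gamma$ be the sum of $\theta_h$ over all $\SpinC$ structures,
for the slope $\gamma$. The tails contribute no solutions. Translate
$L_0$ by a small generic vector. Translate $L'$ and the functions
$f_\gamma$ by a second such vector. Then
$$\mathcal M=\{(D,s,t)\in X\times\triangle\mid\Theta_{h_s}(D)\in L_0,\
\Theta_{h_t}(D)\in L'\}$$
is a compact one-manifold. It has a single orientation for which each
$\#_\gamma$ is the signed number of zeros of $f_\gamma\circ\Theta_{h_t}$.
With $\saw{x}=x-\lfloor x\rfloor-\half$, we have
\begin{equation}
\label{eq:Saw}
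\#_\gamma=\int_{\mathcal M}df_\gamma
-\sum_{\partial\mathcal M}\saw{f_\gamma},
\end{equation}
where boundary points are counted with their signs. The integrals are
linear in $\gamma$, so
$$\#_{\gamma_n}-n\#_m-\#_\ell=-\sum_{\partial\mathcal M}\Phi,\qquad
\Phi=\saw{f_{\gamma_n}}-n\saw{f_m}-\saw{f_\ell}.$$

There are no boundary points with $s=0$. At those with $t=1$, all three
functions are close to $\half$, and $\Phi=0$. Those with $s=t$ lie over
the slightly displaced circles. On such a circle, $f_\ell$ is a non-zero
constant. So $\Phi$ is a step function of $x$, which jumps by $+1$ at
each point of $P_n$ and by $-n$ at $0$.

Consider the arc between two consecutive points $x_1<x_2$ of
$P_n\cup\{0\}$. We claim that the signed number of boundary points over
it is $k(x_2)-k(x_1)$. Apply Equation~\eqref{eq:Saw} to the level set
$f_m=-x$. It shows that as $x$ increases past a boundary point, the count
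for $Y$ changes by the sign of that point. By Equation~\eqref{eq:Change}
and Lemma~\ref{lemma:Argument}, these changes add up, over the arc, to
the winding number of $\vartheta_0$ around $[x_1,x_2]\times[0,1]$. This
winding number is $k(x_2)-k(x_1)$, as claimed. Summation by parts on each
circle now gives
$$\#_{\gamma_n}-n\#_m-\#_\ell=R.$$
Subtracting Equation~\eqref{eq:Windings}, we obtain
\begin{equation}
\label{eq:Almost}
\NInv(Y_n)-n\,\NInv(Y)=\#_\ell-|H|\,\frac{(n-1)(n-2)}{24}+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 4: the zero surgery.}
Let $\kappa\colon H_1(Y_0;\Z)\to\Z$ be given by $\kappa(m)=1$. By
Section~\ref{sec:CalcBig}, $\#_\ell$ is the sum of the values of $\tau$
for $Y_0$, normalized using our sign $o$. Modulo torsion in $H_1$,
Turaev's torsion is the Alexander polynomial times $t/(1-t)^2$, up to
sign~\cite{Turaev}. So for some $\epsilon=\pm1$,
$$\sum_{\kappa(p)=k}\tau^\kappa(\sigma+p)
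=\epsilon\sum_{j\geq1}j\,d_{k+j}\qquad(k\in\Z).$$
It follows that $\#_\ell=\epsilon\sum_{j\geq1}j^2d_j$.

To find $\epsilon$, choose $i$ with $\kappa(\mu_i)\neq0$, and add up
Equation~\eqref{eq:Turaev} for the indices $(i,g)$ over all $\SpinC$
structures. The function of $k$ displayed above is zero for $k\gg0$ and
is $-\epsilon|H|k$ for $k\ll0$. Also, $\nu_g=m$ in $Y_0$. So the left
side adds up to $\epsilon|H|\kappa(\mu_i)$. The right side adds up to $o$
times the $(i,g)$ cofactor of $M(\ell)$. This cofactor is the same for
$M(m)$, so the sum is $|H|(M(m)^{-1})_{gi}$.

The class of a curve $\gamma\subset\Sigma$ is
$\sum_k(\alpha_k\cdot\gamma)\mu_k$. Applying $\kappa$ to
$\beta_1,\dots,\beta_{g-1},m$ gives
$\sum_kM(m)_{kl}\,\kappa(\mu_k)=\delta_{lg}$. Thus
$\kappa(\mu_i)=(M(m)^{-1})_{gi}$, and $\epsilon=1$. Now let $T\to\infty$
in Equation~\eqref{eq:Almost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zero}]
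Let $e(Y)=\NInv(Y)/|H|-\lambda(Y)$. For a null-homologous knot and $n>0$,
the surgery formula for the Casson-Walker invariant~\cite{Walker},
\cite{BoyerLines} reads
$$\lambda(Y_n)=\lambda(Y)+\frac1{n|H|}\sum_{j\geq1}j^2d_j
-\frac{(n-1)(n-2)}{24n}.$$
Since $|H_1(Y_n;\Z)|=n|H|$, Proposition~\ref{prop:Surgery} gives
$e(Y_n)=e(Y)$. Both $\NInv$ and $\lambda$ change sign with the
orientation, so the same holds for $n<0$. In particular, taking $K$ to be
a local unknot, $e$ is unchanged by connected sum with a lens space
$L(n,1)$, for any $n\neq0$.

A lemma of Ohtsuki~\cite[Corollary 2.5]{Ohtsuki} states that the
connected sum of $Y$ with suitable lens spaces $L(n_k,1)$ is obtained by
integral surgery on a link in $S^3$ whose pairwise linking numbers
vanish. The framings are non-zero, since the result is a rational
homology sphere. Perform the surgeries one at a time. Each is a non-zero
integral surgery on a null-homologous knot in a rational homology sphere.
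Hence $e(Y)=e(S^3)$, and this is zero by Lemma~\ref{lemma:Lens}. This
proves Equation~\eqref{eq:Goal}, and with it the theorem.
\end{proof}

\end{document}
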